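\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algpseudocode,algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}

\begin{document}
\title{A Short Proof for Symmetric Submodular Minimization\\
Over Hereditary Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goemans and Soto proved that a symmetric crossing submodular function
on $n$ elements can be minimized over the nonempty members of a
hereditary family with $O(n^3)$ oracle calls, and that all minimal
minimizers can be listed within the same bound. We give one short,
self-contained proof of both statements. Submodularity enters through
a single inequality, which is summed along the two sides of a cut.
The proof needs neither pendant pairs nor auxiliary set functions.

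The algorithm is essentially the one that Fox and Woodruff [2026] use
to find one minimizer, based on an ordering of Iwata and Konno [2026].
Our analysis shows that a single run meets every minimal minimizer.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ elements. Two subsets $S,T$ of $V$
\emph{cross} if none of $S\cap T$, $S\setminus T$, $T\setminus S$ and
$V\setminus(S\cup T)$ is empty. A function $f:2^V\to\R$ is
\emph{crossing submodular} if
\begin{equation}\label{eqn-sub}
f(S)+f(T)\geq f(S\cup T)+f(S\cap T)
\end{equation}
whenever $S$ and $T$ cross, and \emph{submodular} if this holds for
all $S$ and $T$. It is \emph{symmetric} if $f(S)=f(V\setminus S)$ for
every $S$. A family $\I\subseteq 2^V$ is \emph{hereditary} if it
contains every subset of each of its members. For instance, $f$ may be
the cut function of an undirected graph, and $\I$ the family of vertex
sets of at most a given size. We access $f$ through a value oracle and
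$\I$ through a membership oracle, and we assume that $\I$ has a
nonempty member.

\paragraph{Hereditary Minimization Problem:} Among the nonempty
members of a hereditary family $\I$, find one on which $f$ is
smallest.

\medskip
Such a set is an \emph{optimal solution}. It is \emph{minimal} if it
contains no other optimal solution. Our purpose is to give a simpler
proof of the following result, which combines Theorems 1 and 2
of~\cite{GS}.

\begin{thm}[Goemans and Soto]\label{thm-main}
Let $f$ be symmetric and crossing submodular, and let $\I$ be
hereditary. Then $O(n^3)$ oracle calls suffice to find an optimal
solution, and even to list all minimal optimal solutions.
\end{thm}

The original proof quotes Queyranne's theorem on pendant
pairs~\cite{Q} and applies it to successive contractions of $f$ and
$\I$. To list all minimal optimal solutions, it shows that they are
disjoint and then analyzes a second algorithm, which needs the optimal
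value found by the first.

The closest proof to ours is that of Fox and Woodruff~\cite{FW}, whose
theorem finds one minimal optimal solution of a symmetric submodular
function using only comparisons of its values. They keep the scheme of
Goemans and Soto, but use the \emph{minimum capacity ordering} of Iwata
and Konno~\cite{IK}. This route has three layers. First, Iwata and
Konno prove an inequality about the last two elements of the ordering,
by a two-case induction that passes to a new, nonsymmetric function at
each level. Second, the inequality is transferred to orderings with a
prescribed first element. Third, it is applied to contracted functions
to maintain the invariants of the algorithm.

We use essentially the same algorithm and shorten the proof in two
ways. In Section~\ref{sec-order} we obtain the inequality, directly in
the form in which it is used, from one telescoping sum of values of
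the original function. This removes the induction, the transfer and
the contracted functions, and it requires only crossing submodularity.
In Section~\ref{sec-her} we bound one term of the inequality by the
optimality of a solution and the other, strictly, by its minimality.
Hence no minimal optimal solution is ever lost, and neither the
disjointness argument nor the second algorithm is needed. As a
by-product, all of Theorem~\ref{thm-main} holds with comparisons in
place of values. Section~\ref{sec-ext} records two variants that the
proof does not depend on.

\paragraph{Other related work.}
The method of ordering the elements and merging the last two goes back
to the minimum cut algorithm of Nagamochi and Ibaraki~\cite{NI92}, who
also listed the minimal minimizers in the unconstrained
case~\cite{NI98}. Fujishige~\cite{F} and Rizzi~\cite{R} gave other
proofs of Queyranne's theorem. Nagamochi~\cite{N} uses \emph{flat
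pairs} to list, with $O(n^3)$ calls, all sets whose value is smaller
than that of each nonempty proper subset. Minimal optimal solutions
have this property, so his results give another route to
Theorem~\ref{thm-main}, with the work placed in the flat pair theorem.
The nearest precedent for our sum is due to Xu~\cite[Section 3]{X}.
For Queyranne's ordering, he uses the analogue of the estimate
\eqref{eqn-step} below as an induction step, and then adds the
resulting bounds for the two sides of a cut. We use none of these
results.

\section{Greedy orders and their last two blocks}\label{sec-order}

In this section and the next, $f$ is symmetric and crossing
submodular. Suppose we are given $k\geq2$ pairwise disjoint nonempty
subsets of $V$, called \emph{blocks}. Let $B_0$ be the possibly empty
set of elements that lie in no block. For an order $B_1,\ldots,B_k$ of
the blocks, write $W_j=B_0\cup B_1\cup\dots\cup B_j$. The order is
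\emph{greedy} if
\begin{equation}\label{eqn-greedy}
f(W_{j+1})\leq f(W_j\cup B_i)\qquad\text{for all } 0\leq j<i\leq k.
\end{equation}
Choosing $B_1,B_2,\ldots$ in turn produces a greedy order with
$\binom k2$ comparisons of values of $f$. The next lemma is a version
of the inequality of Iwata and Konno~\cite[Lemma 1]{IK}.

\begin{lem}\label{lem-sum}
Let $B_1,\ldots,B_k$ be a greedy order. Let $X$ be a union of blocks
that contains exactly one of $B_{k-1}$ and $B_k$, and let $B$ be the
earliest block in $X$. Then
\[
2f(X)\geq f(B)+f(B_k).
\]
\end{lem}

\begin{proof}
Grow $X$ from $B$, and grow $V\setminus X$ from $B_0$, adding one block
per step in increasing order of index. One of these two sequences ends
with $B_{k-1}$ and the other with $B_k$. So there are $k-1$ steps in
all, one directly after each of $B_0,\ldots,B_{k-2}$ in its own
sequence. The step after $B_j$ adds a block $B_i$ with $i>j$ to a set
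$A$ with $B_j\subseteq A\subseteq W_j$, and
\begin{equation}\label{eqn-step}
f(A\cup B_i)-f(A)\;\geq\;f(W_j\cup B_i)-f(W_j)\;\geq\;f(W_{j+1})-f(W_j).
\end{equation}
The second inequality is \eqref{eqn-greedy}. The first is trivial if
$A=W_j$. Otherwise $j\geq1$, and it is \eqref{eqn-sub} for $A\cup B_i$
and $W_j$. These sets cross, because $A$, $B_i$ and $W_j\setminus A$
are nonempty and $W_j\cup B_i$ misses $B_{k-1}$ or $B_k$.

Sum \eqref{eqn-step} over all steps. Both sides telescope, leaving
\[
\bigl(f(X)-f(B)\bigr)+\bigl(f(V\setminus X)-f(B_0)\bigr)
\;\geq\; f(W_{k-1})-f(B_0).
\]
By symmetry, $f(V\setminus X)=f(X)$ and $f(W_{k-1})=f(B_k)$.
\end{proof}

\section{Hereditary minimization in one run}\label{sec-her}

Algorithm~\ref{algo} maintains a family $\B$ of blocks, all belonging
to $\I$. The family $\C$ records every set that has ever been a block.

\begin{algorithm}[ht]
\caption{MergeOrDiscard $(V,f,\I)$}\label{algo}
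\begin{algorithmic}[1]
\State Let $\B$ and $\C$ both consist of the singletons that belong to $\I$.
\While{$|\B|\geq2$}
  \State Find a greedy order $B_1,\ldots,B_k$ of $\B$, and remove $B_{k-1}$ and $B_k$ from $\B$.
  \State If $B_{k-1}\cup B_k\in\I$, add this union to $\B$ and to $\C$.
\EndWhile
\State Among the members of $\C$ of least value, return the inclusionwise minimal ones.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm-alg}
Algorithm~\ref{algo} returns exactly the minimal optimal solutions. It
makes $O(n^3)$ comparisons of values of $f$ and $O(n)$ membership
queries.
\end{thm}

\begin{proof}
Each iteration decreases $|\B|$ and makes at most $\binom n2$
comparisons and one membership query. So there are fewer than $n$
iterations, $|\C|<2n$, and the bounds follow.

Suppose that some minimal optimal solution $X$ is never a block. We
claim that $X$ is always a union of blocks. This holds at the start,
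since $\I$ is hereditary. Consider an iteration that begins with $X$ a
union of blocks. The earliest block $B$ in $X$ is a proper subset of
$X$, so $f(B)>f(X)$ by minimality. Also $B_k\in\I$, so
$f(B_k)\geq f(X)$ by optimality. By Lemma~\ref{lem-sum}, $X$ therefore
contains both of $B_{k-1}$ and $B_k$ or neither. If it contains both,
their union lies in $\I$ and becomes a block. If it contains neither,
its blocks are untouched. This proves the claim. But at most one block
remains at the end, so $X$ is that block, a contradiction.

Thus $\C$ consists of nonempty members of $\I$ and includes every
minimal optimal solution. As each optimal solution contains a minimal
one, the last line returns exactly these sets.
\end{proof}

A comparison costs two calls to the value oracle, and the remaining
work is clearly polynomial. This proves Theorem~\ref{thm-main}.

\section{Extensions}\label{sec-ext}

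Goemans and Soto also treat functions that need not be symmetric, but
satisfy both \eqref{eqn-sub} and the \emph{posimodular} inequality
$f(S)+f(T)\geq f(S\setminus T)+f(T\setminus S)$ whenever $S\cap T$,
$S\setminus T$ and $T\setminus S$ are nonempty. Our sum handles these
without a reduction to the symmetric case. Put $S_j=V\setminus W_j$,
and choose $B_{j+1}$ among the remaining blocks so as to minimize
$f(S_{j+1})$. Take the same steps as in the proof of
Lemma~\ref{lem-sum}. For a step inside $X$, posimodularity for
$A\cup B_i$ and $S_j$ gives
\[
f(A\cup B_i)-f(A)\geq f(S_j\setminus B_i)-f(S_j)\geq f(S_{j+1})-f(S_j).
\]
For a step outside $X$, put $D=V\setminus A\supseteq S_j$. Then
$f(D\setminus B_i)-f(D)$ has the same lower bounds, trivially if
$D=S_j$ and otherwise by \eqref{eqn-sub} for $D\setminus B_i$ and
$S_j$. The sum over all steps reads
\[
\bigl(f(X)-f(B)\bigr)+\bigl(f(X)-f(S_0)\bigr)\geq f(B_k)-f(S_0),
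\]
which is again the conclusion of Lemma~\ref{lem-sum}. The proof of
Theorem~\ref{thm-alg} uses no other property of $f$, so it applies
unchanged. We make no claim about the further extension in~\cite{GS}
to the functions of Rizzi~\cite{R}, which uses a different oracle.

The sum also yields the pair theorems behind the earlier proofs. Let
$f$ be symmetric and crossing submodular. Following~\cite{IK}, fix a
real $\alpha$ and choose $B_{j+1}$ to be a remaining block $Y$ that
minimizes $f(W_j\cup Y)+\alpha f(Y)$. Then \eqref{eqn-step} holds with
$\alpha f(B_i)$ added to its first two members and $\alpha f(B_{j+1})$
to the third. Over all steps, $B_i$ runs through the blocks other than
$B$, and $B_{j+1}$ through those other than $B_k$. Hence
\[
2f(X)\geq(1+\alpha)f(B)+(1-\alpha)f(B_k).
\]
As Iwata and Konno observed for their form of this inequality, taking
singleton blocks gives Queyranne's pendant pair theorem at $\alpha=-1$
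and Nagamochi's flat pair theorem at $\alpha=1$.

\end{document}
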